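\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ce}{\mathrel{\mathop:}=}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Instability of degenerate solitons]{An elementary proof of instability
of degenerate solitons for nonlinear Schr\"odinger equations with derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $b>0$, the equation
\[
  iu_t=-u_{xx}-i|u|^2u_x-b|u|^4u,\quad (t,x)\in\R\times\R,
\]
has solitons with zero energy and zero momentum. Fukaya and Hayashi proved that
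they are unstable and described a large set of data that leave a neighborhood
of the orbit. We give a short proof of their theorem, and remove three of its
four orthogonality conditions. The proof uses no spectral theory, no modulation
equations and no compactness. Completing squares in the action bounds the
solution away from the soliton, and this bound controls the error in a
translation invariant virial identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
  iu_t=-u_{xx}-i|u|^2u_x-b|u|^4u,\quad (t,x)\in\R\times\R,
\end{equation}
where $b>0$ and $u$ is complex-valued. We write $(v,w)_{L^2}=\Re\int v\ol w\,dx$
and set
\begin{align*}
  \tag{Energy}
  E(u)&\ce\frac12\|u_x\|_{L^2}^2-\frac14(i|u|^2u_x,u)_{L^2}-\frac b6\|u\|_{L^6}^6,\\
  \tag{Mass}
  M(u)&\ce\|u\|_{L^2}^2,\\
  \tag{Momentum}
  P(u)&\ce(iu_x,u)_{L^2}.
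\end{align*}
We use the standard local theory (see \cite{Oz96}) in the following form. Each
$u_0\in H^1(\R)$ generates a maximal solution
$u\in C((-T_{\min},T_{\max});H^1(\R))$, along which $E$, $M$ and $P$ are
constant. If $\|u(t)\|_{H^1}$ is bounded on $[0,T_{\max})$, then
$T_{\max}=\infty$.

Let $c^2<4\omega$ and $\gamma\ce1+\frac{16}{3}b$. Then \eqref{eq:main} has the
soliton $u_{\omega,c}(t,x)=e^{i\omega t}\phi_{\omega,c}(x-ct)$, where
\begin{align}
  \phi_{\omega,c}(x)
  &=\Phi_{\omega,c}(x)\exp\Bigl(i\frac c2x
   -\frac i4\int_{-\infty}^x\Phi_{\omega,c}(y)^2\,dy\Bigr),\label{eq:phi}\\
  \Phi_{\omega,c}(x)
  &=\biggl(\frac{2(4\omega-c^2)}
   {\sqrt{c^2+\gamma(4\omega-c^2)}\cosh(\sqrt{4\omega-c^2}\,x)-c}\biggr)^{1/2}.
   \notag
\end{align}
The amplitude $\Phi_{\omega,c}$ is even, decreases to zero on $[0,\infty)$, and
solves
\begin{equation}\label{eq:ode}
  -\Phi''+\Bigl(\omega-\frac{c^2}4\Bigr)\Phi+\frac c2\Phi^3
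  -\frac{3}{16}\gamma\Phi^5=0.
\end{equation}
The profile $\phi_{\omega,c}$ is a critical point of the action
\[
  S_{\omega,c}\ce E+\frac\omega2M+\frac c2P.
\]
There is exactly one $\kappa_0=\kappa_0(b)\in(0,1)$ for which
\begin{equation}\label{eq:deg}
  E(\phi_{\omega,c})=P(\phi_{\omega,c})=0\quad\text{when }c=2\kappa_0\sqrt\omega
\end{equation}
(see \cite{O14,H21}). These solitons are called \emph{degenerate}.

For $\alpha>0$ we put
\[
  U_\alpha\ce\Bigl\{v\in H^1(\R)\colon
  \inf_{(\theta,z)\in\R^2}\|v-e^{i\theta}\phi_{\omega,c}(\cdot-z)\|_{H^1}<\alpha\Bigr\}.
\]

\begin{definition}
The soliton $u_{\omega,c}$ is \emph{stable} if, given $\alpha>0$, every solution
of \eqref{eq:main} that starts close enough to $\phi_{\omega,c}$ in $H^1(\R)$ is
global and stays in $U_\alpha$. It is \emph{unstable} if this fails.
\end{definition}

Let us recall what is known. For $b=0$, all solitons with $c^2<4\omega$ are
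stable by Colin and Ohta \cite{CO06}. For $b>0$, Ohta \cite{O14} showed that they
are stable when $c<2\kappa_0\sqrt\omega$ and unstable when
$c>2\kappa_0\sqrt\omega$. Ning \cite{N20} obtained instability in the degenerate
case for small $b>0$, using the localized virial and modulation method of
\cite{WuKG,GNW}. Fukaya and Hayashi \cite{FH22} settled the degenerate case for
all $b>0$, following the approach of \cite{MM01,FHR} to the critical generalized
KdV equation. They determine the kernel and the negative spectrum of
$S_{\omega,c}''(\phi_{\omega,c})$, deduce a coercivity estimate, construct and
estimate three modulation parameters, and then apply a linearized virial
identity. Later, Kim \cite{K23} showed by variational arguments that solutions
with $E\le0$, $P\le0$ and mass slightly above that of the degenerate soliton
stay close to it up to phase, translation and scaling.

Our aim is to give an elementary proof of the following result.

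\begin{theorem}\label{thm:main}
Let $b>0$ and $c=2\kappa_0\sqrt\omega$. There are $\alpha,\beta\in(0,1)$ with the
following property. If $u_0=\phi_{\omega,c}+\eps_0\in H^1(\R)$ and
\begin{equation}\label{eq:data}
  0<\|\eps_0\|_{H^1}^2\le\beta|(\eps_0,\phi_{\omega,c})_{L^2}|,\qquad
  (\eps_0,i\phi_{\omega,c}')_{L^2}=0,
\end{equation}
then the solution of \eqref{eq:main} with $u(0)=u_0$ satisfies
\[
  \inf_{(\theta,z)\in\R^2}\|u(t_0)-e^{i\theta}\phi_{\omega,c}(\cdot-z)\|_{H^1}\ge\alpha
\]
at some time $t_0\in[0,T_{\max})$. Consequently $u_{\omega,c}$ is unstable.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{FH22}. In that theorem
$\eps_0$ must satisfy \eqref{eq:data} and must also be orthogonal to
$i\phi_{\omega,c}$, to $\phi_{\omega,c}'$, and to the eigenfunction of
$S_{\omega,c}''(\phi_{\omega,c})$ with negative eigenvalue.
\end{remark}

\begin{remark}
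For $b=0$ the degenerate soliton is the algebraic one, with $c^2=4\omega$. Our
proof does not cover it, because the lower bound \eqref{eq:W} below then has a
zero coefficient. A recent preprint of Shen, Wu and Yang \cite{SWY26} uses
integrability to show that this soliton is stable.
\end{remark}

The proof rests on two observations. The first is that a truncated virial
identity requires a sharp bound on the solution only far from the soliton, and
that such a bound can be read off from the action. If $u$ is rescaled so that
$\max|u|=\max\Phi_{\omega,c}$, then the action density is nonnegative. The rise
and fall of $|u|$ through its peak already costs nearly
$S_{\omega,c}(\phi_{\omega,c})$, so little is left for the exterior region. This
replaces the spectral analysis. The second observation is that the functional
\begin{equation}\label{eq:Iintro}
  \iint\psi_R(x-y)\,\Im(\ol uu_x)(t,x)\,|u(t,y)|^2\,dx\,dy,
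\end{equation}
where $\psi_R(x)$ is a truncation of $x$, is invariant under phase rotations and
translations. Hence the motion of the soliton never has to be tracked. This
replaces the modulation theory.

The individual tools come from earlier work. The plan of bounding the error in a
localized virial identity by conserved quantities is that of
\cite{WuKG,GNW,N20}, and the expansion \eqref{eq:scale} of the rescaled action is
taken from the proof of \cite[Lemma~3.7]{FH22}. In those papers the bound comes
from linearized coercivity. The identity \eqref{eq:square} is a pointwise form of
the usual gauge transformation (see \cite{CO06,H21}, and
\cite[Lemma~2.3]{FH22} for its linearized version). The inequality
\eqref{eq:bog} is the classical device of Bogomol'nyi \cite{B76} and Modica and
Mortola \cite{MM77}. Functionals like \eqref{eq:Iintro} are the interaction
Morawetz functionals of \cite{CKSTT04}; see also \cite{PV09}, and \cite{DM18} for
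truncated weights in a focusing problem. What we add is their combination with
the normalization of the maximum. Apart from the local theory and the properties
of the solitons stated above, everything we use is proved below.

In Section~\ref{sec:2} we prove the exterior estimate. In Section~\ref{sec:3} we
derive the virial identity and deduce a constraint on solutions that stay near
the soliton. In Section~\ref{sec:4} we check that the data \eqref{eq:data}
violate this constraint.

\section{Structure of the action}\label{sec:2}

In Sections~\ref{sec:2} and~\ref{sec:3} we assume only that $b>0$ and
$c^2<4\omega$. We omit the subscripts of $S$, $\phi$ and $\Phi$. Constants denoted
by $C$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on $b$, $\omega$
and $c$.

\subsection{Completion of squares}
To $v\in H^1(\R)$ we attach the densities
\begin{gather*}
  n\ce|v|^2,\qquad j\ce\Im(\ol vv_x),\qquad
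  e\ce\frac12|v_x|^2+\frac14nj-\frac b6n^3,\\
  s\ce e+\frac\omega2n-\frac c2j,\qquad h\ce|v_x|^2+|v|^2.
\end{gather*}
We write $h[v]$, and so on, when the function has to be named. Thus $M=\int n$,
$P=-\int j$, $E=\int e$ and $S=\int s$. For real $A$ we have
$|v_x-iAv|^2=|v_x|^2-2Aj+A^2n$. The choice $A=\frac c2-\frac n4$ gives
\begin{equation}\label{eq:square}
  2s=|Dv|^2+W(|v|),
\end{equation}
where
\[
  Dv\ce v_x-i\Bigl(\frac c2-\frac{|v|^2}4\Bigr)v,\qquad
  W(r)\ce\Bigl(\omega-\frac{c^2}4\Bigr)r^2+\frac c4r^4-\frac\gamma{16}r^6.
\]

Let $a\ce\Phi(0)=\|\phi\|_{L^\infty}$. Multiplying \eqref{eq:ode} by $\Phi'$ and
integrating, we get $(\Phi')^2=W(\Phi)$, and in particular $W(a)=0$. Since
$W(r)/r^2$ is a concave function of $r^2$, it follows that
\begin{equation}\label{eq:W}
  W(r)\ge\Bigl(\omega-\frac{c^2}4\Bigr)r^2\Bigl(1-\frac{r^2}{a^2}\Bigr)\ge0
  \quad\text{for }0\le r\le a.
\end{equation}
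We may therefore define $G(r)\ce\int_0^r\sqrt{W(\tau)}\,d\tau$ on $[0,a]$, and
$G(r)\lesssim r^2$ there. From $\Re(\ol vDv)=\Re(\ol vv_x)$ we see that
$|Dv|\ge\bigl|\partial_x|v|\bigr|$ almost everywhere. Hence, if
$\|v\|_{L^\infty}\le a$, then \eqref{eq:square} yields
\begin{equation}\label{eq:bog}
  s\ge\bigl|\partial_x|v|\bigr|\sqrt{W(|v|)}=\bigl|\partial_xG(|v|)\bigr|
  \quad\text{a.e.}
\end{equation}
Equality holds for $v=\phi$, because $|D\phi|=|\Phi'|=\sqrt{W(\Phi)}$ by
\eqref{eq:phi}. As $\Phi$ increases from $0$ to $a$ and then decreases to $0$, we
obtain
\begin{equation}\label{eq:Sphi}
  S(\phi)=2G(a).
\end{equation}

\subsection{Exterior estimates}
We begin with functions whose maximum is exactly $a$.

\begin{lemma}\label{lem:tail}
Let $v\in H^1(\R)$ and $\rho>0$. Assume that $\|v\|_{L^\infty}=a$ and that
$|v(x)|\le a/2$ for $|x|\ge\rho$. Then
\[
  \int_{|x|\ge2\rho}h[v]\,dx\lesssim|S(v)-S(\phi)|+\frac{M(v)}\rho.
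\]
\end{lemma}

\begin{proof}
Choose $x_-\in[-2\rho,-\rho]$ and $x_+\in[\rho,2\rho]$ with
$|v(x_\pm)|^2\le M(v)/\rho$. The function $|v|$ takes the value $a$ between $x_-$
and $x_+$. So \eqref{eq:bog} and \eqref{eq:Sphi} give
\[
  \int_{x_-}^{x_+}s\,dx\ge2G(a)-G(|v(x_-)|)-G(|v(x_+)|)
  \ge S(\phi)-C\frac{M(v)}\rho.
\]
Outside $[x_-,x_+]$ we have $|v|\le a/2$, and hence
$h\lesssim|Dv|^2+|v|^2\lesssim s$ by \eqref{eq:square} and \eqref{eq:W}.
Therefore
\[
  \int_{|x|\ge2\rho}h\,dx\lesssim\int_{\R\setminus[x_-,x_+]}s\,dx
  \le S(v)-S(\phi)+C\frac{M(v)}\rho.\qedhere
\]
\end{proof}

Scaling removes the normalization. Put
$\alpha_0\ce\min\{1/2,\,a/8,\,\|\phi\|_{L^2}/2\}$, so that
\begin{equation}\label{eq:bounds}
  \|u\|_{L^\infty}\le\|u\|_{H^1}\lesssim1,\qquad M(u)\gtrsim1
  \qquad\text{for }u\in U_{\alpha_0}.
\end{equation}
Fix $R_0\ge1$ with $\Phi(R_0)\le a/8$, and define the conserved quantity
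\[
  \delta_\alpha(u)\ce|S(u)-S(\phi)|+\alpha\bigl(|E(u)|+|P(u)|\bigr).
\]

\begin{proposition}\label{prop:tail}
Let $0<\alpha\le\alpha_0$ and $u\in U_\alpha$. Then there is $z\in\R$ such that
\[
  \int_{|x-z|\ge2R}h[u]\,dx\lesssim\delta_\alpha(u)+\frac1R
  \quad\text{for all }R\ge R_0.
\]
\end{proposition}

\begin{proof}
After a translation we may assume that $\|u-e^{i\theta}\phi\|_{H^1}<\alpha$ for
some $\theta$, and we take $z=0$. Then $\bigl||u|-\Phi\bigr|\le\alpha\le a/8$ on
$\R$. Set
\[
  \lambda\ce\frac{a^2}{\|u\|_{L^\infty}^2},\qquad v(x)\ce\lambda^{1/2}u(\lambda x).
\]
We have $\frac89\le\lambda^{1/2}\le\frac87$ and $|\lambda-1|\lesssim\alpha$.
Moreover $\|v\|_{L^\infty}=a$, and $|v(x)|\le\frac87\cdot\frac a4\le\frac a2$ for
$|x|\ge R/\lambda$. Since $M(v)=M(u)$, $P(v)=\lambda P(u)$ and
$E(v)=\lambda^2E(u)$, we have
\begin{equation}\label{eq:scale}
  S(v)=S(u)+(\lambda^2-1)E(u)+\frac c2(\lambda-1)P(u),
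\end{equation}
and so $|S(v)-S(\phi)|\lesssim\delta_\alpha(u)$. Lemma~\ref{lem:tail} with
$\rho=R/\lambda$ now gives
\[
  \int_{|x|\ge2R}\bigl(\lambda^2|u_x|^2+|u|^2\bigr)\,dx
  =\int_{|x|\ge2\rho}h[v]\,dx\lesssim\delta_\alpha(u)+\frac1R.\qedhere
\]
\end{proof}

\section{Virial identities}\label{sec:3}

In this section $u$ is an $H^1$-solution of \eqref{eq:main}, the densities are
those of $u(t)$, and $q\ce2j+\frac12n^2$. The local conservation laws of mass and
momentum are well known (compare \cite{Wu13,GNW}). We include a proof to show
that they hold at $H^1$ regularity.

\begin{lemma}\label{lem:local}
In the sense of distributions,
\begin{equation}\label{eq:local}
  n_t=-q_x,\qquad j_t=-4e_x+\frac12n_{xxx}.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:main} as $u_t=iu_{xx}+f$, where $f\ce-nu_x+ibn^2u\in C_tL^2$. For
any smooth pair $(u,f)$ satisfying this linear equation, differentiation gives
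\begin{align*}
  n_t&=-2j_x+2\Re(\ol uf),\\
  j_t&=\partial_x\Bigl(\frac12n_{xx}-2|u_x|^2+\Im(\ol uf)\Bigr)+2\Im(\ol fu_x).
\end{align*}
These identities extend to $(u,f)\in C_tH^1\times C_tL^2$ by mollifying $u$ and
$f$ in $x$, since each product converges in $L^1(\R)$, locally uniformly in $t$.
To obtain \eqref{eq:local}, insert
\[
  2\Re(\ol uf)=-\frac12(n^2)_x,\qquad
  \Im(\ol uf)=-nj+bn^3,\qquad
  2\Im(\ol fu_x)=-\frac b3(n^3)_x.\qedhere
\]
\end{proof}

Fix once and for all a real $\psi\in C_c^\infty(\R)$ with $\psi(x)=x$ for
$|x|\le4$. Let $\psi_R(x)\ce R\psi(x/R)$ and
\[
  I_R(t)\ce\iint\psi_R(x-y)\,j(t,x)\,n(t,y)\,dx\,dy=\langle j,\psi_R*n\rangle.
\]
The densities $n$, $j$, $q$, $e$ belong to $C_tL^1\subset C_tH^{-1}$, so
\eqref{eq:local} shows that $n,j\in C_t^1H^{-4}$. Convolution with $\psi_R$ is
bounded from $H^{-4}$ to $H^4$. Thus $I_R$ is of class $C^1$, and the product rule
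and \eqref{eq:local} give the virial identity
\begin{equation}\label{eq:virial}
\begin{aligned}
  I_R'(t)={}&\iint\psi_R'(x-y)\bigl(4e(x)n(y)-j(x)q(y)\bigr)\,dx\,dy\\
  &-\frac12\iint\psi_R'''(x-y)\,n(x)n(y)\,dx\,dy.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:constraint}
Let $0<\alpha\le\alpha_0$, and suppose that the solution with $u(0)=u_0$ satisfies
$u(t)\in U_\alpha$ for all $t\in[0,T_{\max})$. Then
\begin{equation}\label{eq:constraint}
  |4E(u_0)+cP(u_0)|\lesssim\delta_\alpha(u_0).
\end{equation}
\end{proposition}

\begin{proof}
Write $E$, $M$, $P$, $\delta_\alpha$ for the conserved values, and let $R\ge R_0$.
By \eqref{eq:bounds} we have $T_{\max}=\infty$ and, for all $t\ge0$,
\[
  n+|j|+|q|+|e|\lesssim h,\qquad\int h\,dx\lesssim1,\qquad|I_R(t)|\lesssim R.
\]

If $\psi_R'$ is replaced by $1$, the first integral in \eqref{eq:virial} becomes
$4EM+P\int q$. By \eqref{eq:phi} we have $j[\phi]=\frac c2\Phi^2-\frac14\Phi^4$,
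that is, $q[\phi]=cn[\phi]$. So the functional $\int(q-cn)$ vanishes on the orbit
of $\phi$. It is Lipschitz on bounded subsets of $H^1(\R)$, and hence is
$O(\alpha)$ on $U_\alpha$. It follows that
\[
  4EM+P\int q\,dx=M(4E+cP)+O(\alpha|P|).
\]

To estimate the cost of this replacement, fix $t$ and take $z$ from
Proposition~\ref{prop:tail}. The factor $\psi_R'(x-y)-1$ is bounded uniformly in
$R$. It vanishes unless $|x-y|\ge4R$, in which case $x$ or $y$ lies at distance at
least $2R$ from $z$. The cost is therefore at most
\[
  C\int h\,dx\int_{|x-z|\ge2R}h\,dx\lesssim\delta_\alpha+\frac1R.
\]
The second integral in \eqref{eq:virial} is $O(R^{-2})$. Altogether,
\[
  |I_R'(t)-M(4E+cP)|\lesssim\delta_\alpha+\frac1R\quad\text{for all }t\ge0.
\]
Averaging over $[0,T]$, we obtain
\[
  M|4E+cP|\lesssim\delta_\alpha+\frac1R+\frac RT.
\]
Let $T\to\infty$ and then $R\to\infty$. Since $M\gtrsim1$, this proves
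\eqref{eq:constraint}.
\end{proof}

\section{Proof of instability}\label{sec:4}

The degeneracy \eqref{eq:deg} enters only in this last step.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0<\kappa_0<1$, we have $c^2<4\omega$, and the previous sections apply. Let
$0<\alpha\le\alpha_0$ and $0<\beta<1$. Assume \eqref{eq:data} and put
$\mu\ce|(\eps_0,\phi)_{L^2}|>0$. Then $\|\eps_0\|_{H^1}^2\le\beta\mu$, and in
particular $\|\eps_0\|_{H^1}\le\|\phi\|_{L^2}$. From $S'(\phi)=0$, $P(\phi)=0$ and
$(\eps_0,i\phi')_{L^2}=0$ we get
\begin{align*}
  S(u_0)-S(\phi)&=O(\beta\mu),\\
  P(u_0)&=2(\eps_0,i\phi')_{L^2}+P(\eps_0)=O(\beta\mu),\\
  M(u_0)-M(\phi)&=2(\eps_0,\phi)_{L^2}+O(\beta\mu).
\end{align*}
Since $E=S-\frac\omega2M-\frac c2P$ and $E(\phi)=0$, these give
\[
  E(u_0)=-\omega(\eps_0,\phi)_{L^2}+O(\beta\mu).
\]
Consequently
\[
  |4E(u_0)+cP(u_0)|\ge(4\omega-C\beta)\mu,\qquad
  \delta_\alpha(u_0)\lesssim(\alpha+\beta)\mu.
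\]
If $u(t)\in U_\alpha$ for all $t\in[0,T_{\max})$, then
Proposition~\ref{prop:constraint} and division by $\mu$ yield
$4\omega\le C_1(\alpha+\beta)$, where $C_1$ depends only on $b$ and $\omega$. We fix
$\alpha$ and $\beta$ so small that this inequality is false. Then every solution
with data as in \eqref{eq:data} satisfies $u(t_0)\notin U_\alpha$ for some
$t_0\in[0,T_{\max})$.

Finally, $(\phi,i\phi')_{L^2}=P(\phi)=0$, so $\eps_0=\tau\phi$ satisfies
\eqref{eq:data} for all small real $\tau\ne0$. Hence $u_{\omega,c}$ is unstable.
\end{proof}

\begin{remark}
The same proof gives the variant in \cite[Remark~1.5]{FH22}, in which $\phi$ and
$i\phi'$ exchange roles in \eqref{eq:data}. With $\mu\ce|(\eps_0,i\phi')_{L^2}|$,
the expansions above give
$4E(u_0)+cP(u_0)=-2c(\eps_0,i\phi')_{L^2}+O(\beta\mu)$ and
$\delta_\alpha(u_0)\lesssim(\alpha+\beta)\mu$. Since $c>0$, this again
contradicts \eqref{eq:constraint} for small $\alpha$ and $\beta$.
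\end{remark}

\end{document}
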